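\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Bbf}{\mathbf B}
\newcommand{\Ebf}{\mathbf E}
\newcommand{\Sbf}{\mathbf S}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diverg}{div}
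\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Flat singularities mod$(q)$ via the Gauss map]{Flat singularities of two-dimensional mod$(q)$ area-minimizing hypersurfaces: a proof via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Skorobogatova, Spolaor and Stuvard describing a mod$(q)$ area-minimizing surface in a three-manifold near a flat singularity. The deviations of the normals of the sheets from their mean satisfy a Cauchy--Riemann inequality, and the balancing condition allows one to integrate it by parts across the singular curves. The theorem then follows from a Carleman estimate and a Morrey estimate. No center manifold, frequency function or theory of Dir-minimizers enters beyond what is contained in the known $\varepsilon$-regularity theorems.
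\end{abstract}

\maketitle

\section{Introduction}

This article concerns surfaces that minimize area mod$(q)$ in a three-dimensional Riemannian manifold, that is, solutions of Plateau's problem with coefficients in $\mathbb Z_q$. Our terminology is that of \cite{DLHMS}. Unlike integral minimizers, these surfaces can be singular along curves, where $q$ sheets meet. When $q$ is even, the curves may run into \emph{flat singularities}, at which all the sheets become tangent.

The cases $q=3$ and $q=4$ were settled by Taylor \cite{Taylor} and White \cite{White79}, and White \cite{White86} showed that a flat singularity must have density $\frac q2$. For general $q$, two further facts are now known for hypersurfaces of any dimension:
\begin{itemize}
\item[(1)] near a point with a non-flat tangent cone made of half-hyperplanes with a common boundary, the current consists of $q$ sheets meeting along a $C^{1,\alpha}$ submanifold \cite{DLHMSS,MW};
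\item[(2)] at a flat singularity the tangent plane is unique and is approached at a power rate \cite{MW,DLHMSS-decay}, and such points form a set of codimension at least two \cite{DLHMSS-fine}.
\end{itemize}

For surfaces, Skorobogatova, Spolaor and Stuvard \cite{SSS} proved that flat singularities are isolated and determined the shape of the current around them. They work with the normal approximation over a center manifold, classify its tangent functions, and construct a competitor to show that its frequency decays. Krummel, Minter and Wickramasekera \cite{KMW} obtained the isolation independently, using the planar frequency together with a center manifold. When all the singularities in (1) are immersed, Minter and Stanbury \cite{MS} split the current into smooth graphs, using frequency functions but no center manifold.

Here we reprove the structure theorem of \cite{SSS} by elementary estimates for first order systems in the plane.

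\begin{assumption}\label{a:main}
Let $q=2Q\ge4$ and $\kappa\in(0,1)$. Let $\Sigma\subset\R^{2+n}$ be a complete three-dimensional submanifold of class $C^{3,\kappa}$, and let $T$ be a two-dimensional current that minimizes area mod$(q)$ in an open subset of $\Sigma$. The origin is an interior singular point of $T$, with tangent cone $Q\llbracket\pi_0\rrbracket$ for a plane $\pi_0$. Projecting orthogonally onto $T_0\Sigma=\pi_0\times\R$, we use coordinates $(z,t)\in\Cbb\times\R$ on $\Sigma$ near $0$, and $(r,\theta)$ are polar coordinates in $\pi_0=\Cbb$.
\end{assumption}

Recall that the multigraph of a special $Q$-valued function $(\sum_i\llbracket u_i\rrbracket,\pm1)$ is the sum of the graphs of the $u_i$, oriented according to the sign.

\begin{theorem}\label{t:main}
Let $T$ be as in Assumption \ref{a:main}. After a rotation of $\pi_0$, there are $r_0>0$, $\alpha\in(0,1)$, an integer $I_0\ge2$, and a $C^{1,\alpha}$ diffeomorphism $\mathbf\Phi(z,t)=(h(z),t+\varphi(z))$ of $B_{r_0}\times\R$ with $\mathbf\Phi(0)=0$ and $D\mathbf\Phi(0)=\Id$, such that the following holds. In $B_{r_0}\times(-r_0,r_0)$, the current $T$ is the image under $\mathbf\Phi$ of the multigraph of the function equal to
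\[
\Big(\sum_{i=1}^Q\big\llbracket c_{j,i}\,r^{I_0}\sin(I_0\theta)+e_{j,i}\big\rrbracket,\,(-1)^j\Big)
\quad\text{on}\quad
U_j=\Big\{0<r<r_0,\ \tfrac{j\pi}{I_0}<\theta<\tfrac{(j+1)\pi}{I_0}\Big\}
\]
for $j=0,\dots,2I_0-1$. Here:
\begin{itemize}
\item[(i)] $c_{j,i}\in\R$, $\sum_ic_{j,i}=0$, and $\sum_ic_{j,i}^2$ is positive and independent of $j$;
\item[(ii)] $e_{j,i}\in C^{1,\alpha}(\overline U_j)$ vanishes on the two radii bounding $U_j$, and $r^{1-I_0}De_{j,i}$ is $\alpha$-H\"older and vanishes at the origin, so that $|e_{j,i}|+r|De_{j,i}|\le Cr^{I_0+\alpha}$;
\item[(iii)] two sheets over $U_j$ coincide if their coefficients $c_{j,i}$ agree, and are disjoint otherwise.
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{SSS}, with the meaning of ``$C^{1,\alpha}$-perturbation'' made explicit. The sectors $U_j^+$ and $U_j^-$ there are our $U_{2j}$ and $U_{2j+1}$. In particular flat singularities are isolated, which is the codimension one case of \cite[Theorem 1.2]{SSS}. We do not treat that second theorem in higher codimension.
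\end{remark}

\section{Strategy of proof and structure of article}

Section \ref{s:prelim} recalls the $\varepsilon$-regularity theorems on which we rely, all of which are also used in \cite{SSS}. They describe $T$ as a union of $Q$ ordered Lipschitz graphs. They give no bound on the size of the set of flat points, and no lower bound on the separation of the sheets.

In Section \ref{s:gauss} we observe that the sum of the upward unit normals is continuous across the singular curves. We record the deviations of the normals from their mean direction in a complex vector $\Psi$, which satisfies $|\db_\mu\Psi|\le CV|\Psi|$ for a Beltrami operator $\db_\mu$ and a potential $V$. The vector $\Psi$ jumps across the curves. However, its two limits are real unit vectors multiplied by one and the same complex number, and for this reason no boundary terms appear when we integrate by parts.

This property survives tensor powers and multiplication by complex functions, so we may divide out the zeros of $\Psi$. In Section \ref{s:carleman} we divide by a polynomial, and find that the flat points are isolated and that $\Psi$ has a finite vanishing order $k$. In Section \ref{s:decay} we divide by $z^k$ and show that the quotient is H\"older continuous between the curves. Theorem \ref{t:main} follows by integration, with $I_0=k+1$.

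Several of the ideas are borrowed. Dividing by polynomials to prove unique continuation goes back to Carleman \cite{Carleman}. Expansions of the kind we obtain originate with Hartman and Wintner \cite{HW}, and Micallef and White \cite{MiW} used them to compare the sheets of a branched minimal surface. Simon and Wickramasekera \cite{SW} used the mean of two sheets in place of a center manifold. The quantity $\Psi\cdot\Psi$ is an analogue of the Hopf differential; compare \cite{HS}. Inequality \eqref{e:iso} is a variant of the isoperimetric inequality for the symplectic action \cite[Section 4.4]{McS}. What appears to be new is the choice of $\Psi$ and its matching condition.

\section{Notation and preliminaries}\label{s:prelim}

We write $\Bbf_\rho(p)$ for balls in $\R^{2+n}$, $B_\rho(x)$ for disks in $\Cbb$, and $B_\rho=B_\rho(0)$. The Wirtinger derivatives are $\partial$ and $\db$. On $\Cbb^N$, the product $\xi\cdot\xi'=\sum\xi_l\xi'_l$ is complex bilinear and $|\xi|$ is the Euclidean norm. The radius $R$ and the exponent $\alpha$ will be decreased finitely many times. Constants $C$ may depend on $T$ and $\Sigma$.

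Call $p$ a \emph{$Q$-point} if $\Theta(T,p)\ge Q$. An \emph{open book} is a finite union of half-planes with a common boundary line, possibly a plane. Let $\mathbf A$ bound the second fundamental form of $\Sigma$ near $0$, let $\omega_2$ be the area of the unit disk, and set
\[
\Ebf(\Sbf,p,\rho)=\rho^{-4}\int_{\Bbf_\rho(p)}\dist^2(x-p,\Sbf)\,d\|T\|(x).
\]
We use the following known results, valid away from the mod$(q)$ boundary of $T$.

\begin{itemize}
\item[(R1)] There are $\varepsilon,\beta\in(0,1)$ and $C$ with this property. Suppose that $p$ is a $Q$-point, $\|T\|(\Bbf_\rho(p))<(Q+\frac12)\omega_2\rho^2$, and $E:=\Ebf(\pi,p,\rho)+\rho^2\mathbf A^2\le\varepsilon$ for a plane $\pi\subset T_p\Sigma$. Then there is an open book $\Sbf$, at Hausdorff distance at most $CE^{1/2}$ from $\pi$ in the unit ball, with $\Ebf(\Sbf,p,\sigma)\le C(\sigma/\rho)^{2\beta}E$ for $\sigma\le\rho/2$. If $p$ has a flat tangent cone, $\Sbf$ is its plane. By Allard's height bound, $\spt T\cap\Bbf_\sigma(p)$ lies within distance $CE^{1/2}\sigma$ of $p+\pi$ for $\sigma\le\rho/4$.
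\item[(R2)] Suppose that a tangent cone at $p$ is not flat and is invariant under translations along a line. Then near $p$ the current consists of $q$ minimal surfaces, listed with multiplicity, which are $C^{1,\beta'}$ up to a common boundary curve for some $\beta'>0$. They induce the same orientation on the curve, and their unit conormals add up to zero.
\item[(R3)] In an open set without $Q$-points, $T$ is an area-minimizing integral current without boundary.
\end{itemize}

Statement (R1) is \cite[Theorem 1.3 and Sections 2.2, 3.1]{DLHMSS-decay}. The theorem is stated there for flat points, but its proof constructs $\Sbf$ at any $Q$-point and uses flatness only at the end, to identify $\Sbf$. For (R2) see \cite[Section 1.1]{DLHMSS}. For (R3) see \cite{White86} and \cite[Proposition 2.7]{DMS}.

These facts give the following description of $T$. For $\Sigma=\R^3$ it is essentially \cite[Theorem A]{MW}. We include the derivation in order to cover every $\Sigma$ in Assumption \ref{a:main}.

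\begin{proposition}\label{p:graph}
There are $R>0$, Lipschitz functions $f_1\le\dots\le f_Q$ on $B_R$, and a partition $B_R=\Omega\cup\Gamma\cup Z$, where $\Omega=\{f_1<f_Q\}$ and $Z\ni0$ is relatively closed, such that:
\begin{itemize}
\item[(a)] In $B_R\times(-R,R)$, the current $T$ is the sum of the graphs of the $f_i$. Over $\Omega$ these are $C^2$ minimal surfaces, all oriented by one locally constant sign $\epsilon$.
\item[(b)] Locally $\Gamma$ is a $C^{1,\beta'}$ arc whose two sides lie in $\Omega$ and carry opposite signs $\epsilon$. The $f_i$ are $C^{1,\beta'}$ up to $\Gamma$ from each side. The $2Q$ unit conormals add up to zero and are not all parallel.
\item[(c)] For each $y\in Z$ there is $\ell_y\in\R^2$, with $\ell_0=0$, such that $|Df_i(z)-\ell_y|\le C|z-y|^\beta$ for all $z\in\Omega$ and all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
By the monotonicity formula, at all $Q$-points near $0$ the mass ratios at small scales are close to $Q$. So (R1) applies there with a fixed $\rho$, a plane $\pi$ close to $\pi_0$, and $E$ as small as we like. The tangent cones at these points are supported in open books. Hence they are either planes of multiplicity $Q$ or as in (R2). Let $Z$ and $\Gamma$ be the projections of the points of the first and second kind, and let $\Omega$ be the rest of $B_R$. By the height bound, a $Q$-point is the only nearby point of $\spt T$ on its vertical line. By (R2), $Z$ is closed.

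Let $x\in\spt T$ be at distance $\sigma>0$ from the nearest $Q$-point. The height bound at that point, (R3), and De Giorgi's theorem for minimizing hypersurfaces show that in $\Bbf_{\sigma/2}(x)$ the current consists of minimal graphs over $\pi$ with slope at most $CE^{1/2}$. Thus over each component of $\Omega$ it consists of a fixed number of ordered minimal graphs. By the constancy theorem their signed number is $Q$ mod $2Q$. So either there are $Q$ of them, equally oriented, or there are at least $Q+2$. In the latter case, take $z$ in the component and a nearest point $y\notin\Omega$, and put $\sigma=|z-y|$. The mass over $B_{2\sigma}(y)$ is then at least $(Q+\frac12)\omega_2(2\sigma)^2$, which is too large.

Over $\Gamma\cup Z$, let every $f_i$ be the height of the $Q$-point. The slope and height bounds show that the $f_i$ are Lipschitz. This gives (a), and (b) follows from (R2). For (c), let $p$ be the point over $y$ and $\pi_p$ its tangent plane. By (R1), $\Ebf(\pi_p,p,\sigma)\le C\sigma^{2\beta}$. Now repeat the slope bound with $\pi_p$ in place of $\pi_0$ and $\rho$ comparable to $|z-y|$, so that $E\le C|z-y|^{2\beta}$.
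\end{proof}

Put
\[
f_0=\frac1Q\sum_{i=1}^Qf_i,\qquad w=f_Q-f_1,\qquad d=\dist(\cdot,Z).
\]
The function $w$ does not vanish identically near $0$. Otherwise $T$ would be $Q$ times a single stationary graph, which is regular at $0$ by Allard's theorem. Subtracting two minimal surface equations shows that each difference $v=f_l-f_i$, $1\le i<l\le Q$, solves
\begin{equation}\label{e:linear}
\diverg(\mathbf a\,Dv+\mathbf b\,v)=\mathbf c\cdot Dv+\mathbf d\,v\qquad\text{in }\Omega,
\end{equation}
with bounded coefficients and $\mathbf a=\Id+O(r^\beta)$. Nonnegative solutions of \eqref{e:linear} obey Harnack's inequality \cite[Theorem 8.20]{GT}.

We need one more derivative at $\Gamma$, with no estimate. For smooth metrics this is known \cite{KNS,Krummel}. Our metric is $C^{2,\kappa}$, so we give a proof in the same spirit.

\begin{lemma}\label{l:C2}
The functions $f_i$ are $C^2$ up to $\Gamma$ from each side.
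\end{lemma}

\begin{proof}
Fix a point over $\Gamma$. Take affine coordinates $(s,y)\in\R\times\R^2$, centered and orthonormal at that point, in which the singular curve is $y=\gamma(s)$ with $\gamma'(0)=0$. Let $e_1,\dots,e_q\in\R^2$ be the inner conormals at the point. The $l$-th sheet is
\[
\{(s,\,xe_l+\varrho_l(s,x)e_l^\perp):x\ge e_l\cdot\gamma(s)\},
\]
where $\varrho_l$ is $C^{1,\beta'}$ near the origin and $\varrho_l(0)=0$, $D\varrho_l(0)=0$. Since the $e_l$ are not all parallel, the map $y\mapsto(y\cdot e_l^\perp)_l$ is injective. Let $X\subset\R^q$ be its image and $L:\R^q\to\R^2$ a left inverse.

By the implicit function theorem, the system $v_l=\varrho_l(s,\tau+e_l\cdot Lv)$ has a unique small solution $v(s,\tau)\in\R^q$. It is $C^{1,\beta'}$, with $v(0)=0$ and $Dv(0)=0$. By uniqueness, $v(s,0)=(\gamma(s)\cdot e_l^\perp)_l\in X$. Hence the maps
\[
(s,\tau)\mapsto\big(s,\,(\tau+e_l\cdot Lv)e_l+v_le_l^\perp\big),\qquad\tau\ge0,
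\]
parametrize the sheets. Their total area is $\int\mathcal L(s,\tau,v,Dv)$, where $\mathcal L\in C^{2,\kappa}$ and, by direct computation,
\[
\mathcal L(0,0,0,Dv)=q+\sum_le_l\cdot L\partial_\tau v+\tfrac12|Dv|^2+O(|Dv|^3).
\]
A variation of $v$ with boundary values in $X$ moves all $q$ boundary curves by the same vector field. The sheets are minimal and their conormals add up to zero, so $v$ is critical for such variations.

Consequently the difference quotients of $v$ in $s$ are uniformly bounded weak solutions of linear systems with uniformly H\"older coefficients. Near the origin the principal part is as close as we like to the Laplacian. The boundary conditions are Dirichlet for the components in $X^\perp$ and natural for those in $X$. The Schauder estimates for the Dirichlet and Neumann problems give $\partial_sv\in C^1$ up to $\tau=0$. The Euler--Lagrange system then shows that $\partial_\tau^2v$ is continuous up to $\tau=0$.
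\end{proof}

\section{The Gauss maps of the sheets}\label{s:gauss}

Fix a $C^{2,\kappa}$ orthonormal frame of $\Sigma$ that agrees with the coordinate frame at $0$, and use it to identify unit tangent vectors with points $a\in\mathbb S^2$. On $\mathbb S^2$ we use the stereographic coordinate $-(a_1-\ii a_2)/(1+a_3)$. Let $\nu_i:\Omega\to\mathbb S^2$ be the upward normal of the graph of $f_i$, and let $g_i$ be its coordinate. Then
\begin{equation}\label{e:gauss}
\partial f_i=P(z,f_i,g_i),\qquad \db g_i-M(z,f_i,g_i)\,\partial g_i=N(z,f_i,g_i),
\end{equation}
where $P,M,N$ depend only on the metric and the frame. The function $P$ is $C^2$ with $P(0,0,\xi)=\xi/(1-|\xi|^2)$, while $M$ and $N$ are Lipschitz with $M(0)=0$.

The first equation expresses the slope in terms of the normal. The second is the conformality of the Gauss map. Indeed, the shape operator is symmetric and trace-free, so it anticommutes with rotation by a right angle, and our coordinate is anticonformal. Therefore $dg_i$ becomes complex linear on the graph once we add a $1$-form built from the connection coefficients of the frame. This is the second equation, with $M$ the Beltrami coefficient of the induced metric.

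Let $\nu=\sum_i\nu_i/|\sum_i\nu_i|$, and let $g$ be its stereographic coordinate. Define
\[
\psi_i=\Lambda(g_i,g)\,(g_i-g),\qquad
\Lambda(\xi,\eta)=\frac{|1+\xi\bar\eta|}{(1+\xi\bar\eta)\sqrt{(1+|\xi|^2)(1+|\eta|^2)}}.
\]
The smooth factor $\Lambda$ is chosen to ensure two things. First, by the formula for the chordal distance, $|\psi_i|=\frac12|\nu_i-\nu|$. Second, $\psi_i$ is a positive multiple of $(g_i-g)/(1+g_i\bar g)$, which is the coordinate of $\nu_i$ after a rotation taking $\nu$ to the north pole. Finally, set
\[
\Psi=(\psi_1,\dots,\psi_Q,w),\qquad \mu=M(z,f_0,g),\qquad \db_\mu=\db-\mu\,\partial,\qquad V=1+|Dg|+|D\Psi|.
\]

\begin{definition}\label{d:balanced}
A map $\Xi:\Omega\to\Cbb^N$ is \emph{balanced} if it is $C^1$ up to $\Gamma$ from each side and, at each point of $\Gamma$, its two limits are $\lambda a^+$ and $\lambda a^-$ for some $\lambda\in\Cbb$ and some unit vectors $a^\pm\in\R^N$.
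\end{definition}

If $\Xi$ is balanced, then $|\Xi|$ and $\Xi\cdot\Xi$ are locally Lipschitz in $B_R\setminus Z$, and $|\Xi\cdot\Xi|=|\Xi|^2$ on $\Gamma$. Tensor powers of $\Xi$ are balanced, and so is its product with a complex function in $C^1(B_R\setminus Z)$.

\begin{proposition}\label{p:system}
The maps $g$ and $\Psi$ are balanced, and $g$ and $\mu$ are locally Lipschitz in $B_R\setminus Z$. In $\Omega$ we have
\begin{gather}
|g|+|\mu|\le Cr^\beta,\qquad |\Psi|\le Cd^\beta,\qquad |Dw|\le C|\Psi|,\label{e:size}\\
|\db_\mu\Psi|\le CV|\Psi|,\qquad |\db_\mu g|\le C+CV|\Psi|.\label{e:CR}
\end{gather}
Moreover $\sum_i\psi_i=O(|\Psi|^2)$, and
\begin{equation}\label{e:slopes}
\partial f_i=P(z,f_0,g)+\psi_i+A_i\psi_i+A_i'\bar\psi_i+A_i''(f_i-f_0),
\end{equation}
where $A_i,A_i',A_i''$ are Lipschitz functions of $(z,f_0,f_i,g,g_i)$, and $A_i,A_i'$ vanish at the origin.
\end{proposition}

\begin{proof}
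Fix a point of $\Gamma$. Let $\tau$ be the unit tangent to the singular curve over it, and mark one-sided limits by $\pm$. The conormals are $\nu_i^+\times\tau$ and $-\nu_i^-\times\tau$. They add up to zero and all $\nu_i^\pm$ are orthogonal to $\tau$, so
\[
\sum_i\nu_i^+=\sum_i\nu_i^-.
\]
Thus $g$ is continuous across $\Gamma$, and so is
\[
\sum_i|\psi_i|^2=\frac14\sum_i|\nu_i-\nu|^2=\frac12\Big(Q-\Big|\sum_i\nu_i\Big|\Big).
\]
The vectors $\nu_i^\pm$ and $\nu$ lie on the great circle $\tau^\perp$. Hence the $2Q$ numbers $\psi_i^\pm$ lie on one real line through $0\in\Cbb$. Also $w=0$ on $\Gamma$. Together with Lemma \ref{l:C2}, this proves the first sentence.

The norm $|\Psi|$ is comparable to $w+\max_{i,l}|g_i-g_l|$, and hence to $w+\max_{i,l}|Df_i-Df_l|$. So \eqref{e:size} follows from Proposition \ref{p:graph}(c).

By the implicit function theorem, $g_i$ is a smooth function of $(g,\psi_i)$, so $|Dg_i|\le CV$. Next, $g$ is a smooth symmetric function of $(g_1,\dots,g_Q)$ which takes the value $\xi$ at $(\xi,\dots,\xi)$. Its differential on the diagonal is therefore the arithmetic mean, whence
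\begin{equation}\label{e:mean}
g=\frac1Q\sum_ig_i+O(|\Psi|^2),\qquad Dg=\frac1Q\sum_iDg_i+O(V|\Psi|).
\end{equation}
The first relation gives $\sum_i\psi_i=O(|\Psi|^2)$. By \eqref{e:gauss},
\[
\db_\mu g_i=N(z,f_0,g)+O(V|\Psi|).
\]
By \eqref{e:mean}, the same holds for $\db_\mu g$. Subtracting, we get $\db_\mu(g_i-g)=O(V|\Psi|)$, and \eqref{e:CR} follows from the product rule and the bound on $Dw$. Finally, \eqref{e:slopes} is the fundamental theorem of calculus for $P(z,f_i,g_i)-P(z,f_0,g)$, with $g_i-g$ written as $\psi_i/\Lambda$.
\end{proof}

\section{Energy estimates and isolation of the flat points}\label{s:carleman}

\subsection{Energy estimates}
Call $\Xi$ \emph{admissible} if $\Xi=z^{-m}\Xi_0$, where $m\in\R$ and $\Xi_0$ is a balanced map or a pair of balanced maps. The branches of $\Xi$ differ by constant factors of modulus one. So $|\Xi|$, $|\partial\Xi|$, $|\db\Xi|$ and the $1$-form
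\[
\omega=\Im(\bar\Xi\cdot d\Xi)
\]
are single-valued. Derivatives are always taken pointwise in $\Omega$.

\begin{lemma}\label{l:energy}
Let $\Xi$ be admissible, and suppose that
\begin{equation}\label{e:qr}
|\db\Xi|\le\tfrac12|\partial\Xi|+W\qquad\text{in }\Omega.
\end{equation}
Then, for every nonnegative $\phi\in\Lip_c(B_R\setminus Z)$,
\begin{align}
\int\phi\,|D\Xi|^2&\le16\int\phi\,W^2-3\int d\phi\wedge\omega,\label{e:stokes}\\
\int\phi^2|D\Xi|^2&\le C\int\phi^2W^2+C\int|\Xi|^2|D\phi|^2,\label{e:cacc}
\end{align}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $J=|\partial\Xi|^2-|\db\Xi|^2$. In $\Omega$ we have $d\omega=2J\,dx\wedge dy$ in the sense of distributions. We claim that this holds across $\Gamma$. The claim is local, and additive for pairs, so we may assume that $\Xi$ is balanced. Along $\Gamma$, where $\Xi\ne0$, we can take for $\lambda$ a $C^1$ square root of $\Xi\cdot\Xi$. Since $a^\pm$ are real unit vectors, the tangential part of $\omega$ is $\Im(\bar\lambda\,d\lambda)$ from both sides. Where $\Xi=0$, it is zero from both sides. So the boundary terms in Stokes' theorem cancel, and
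\[
2\int\phi J=-\int d\phi\wedge\omega.
\]
By \eqref{e:qr}, $|\partial\Xi|^2\le2J+4W^2$, so $|D\Xi|^2=4|\partial\Xi|^2-2J\le6J+16W^2$. This proves \eqref{e:stokes}. For \eqref{e:cacc}, replace $\phi$ by $\phi^2$ and use $|\omega|\le|\Xi||D\Xi|$ and Young's inequality.
\end{proof}

Take $R$ so small that $|\mu|\le\frac13$ and that, by \eqref{e:size} and \eqref{e:CR}, the pair $(g,\Psi)$ satisfies \eqref{e:qr} with $W$ constant. This pair is bounded by $CR^\beta$. So \eqref{e:cacc} and Poincar\'e's inequality give
\begin{equation}\label{e:hardy}
\int V^2\phi^2\le CR^{2\beta}\int|D\phi|^2\qquad\text{for all }\phi\in\Lip_c(B_R\setminus Z),
\end{equation}
with $C$ independent of $R$.

\subsection{The Carleman estimate}
Extend $\mu$ by zero outside $B_R\setminus Z$. By the measurable Riemann mapping theorem, there is a $2$-quasiconformal homeomorphism $\zeta$ of $\Cbb$ with $\db_\mu\zeta=0$ and $\zeta(0)=0$. It is $C^1$ in $B_R\setminus Z$, where $\mu$ is locally Lipschitz. Its inverse is locally $\frac12$-H\"older, that is,
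\begin{equation}\label{e:mori}
|\zeta(x)-\zeta(y)|\ge c\,|x-y|^2\qquad\text{for }x,y\in B_R.
\end{equation}
See \cite[Chapters 3, 5, 15]{AIM} for these facts. Fix an integer $s\ge3/\beta$, so that $|\Psi|^s\le Cd^3$, and set $\Psi=0$ on $Z$.

\begin{proposition}\label{p:carleman}
If $R$ is small enough, there is a constant $C$ with the following property. Let $y_1,\dots,y_N\in Z$, not necessarily distinct, and set
\[
F=|\Psi|^s\prod_{l=1}^N|\zeta-\zeta(y_l)|^{-1}\quad\text{in }B_R\setminus Z,\qquad F=0\quad\text{on }Z.
\]
If $F/d$ is bounded in $B_R\setminus Z$, then
\[
\int_{B_{R/2}}F^2\le C\int_{B_R\setminus B_{R/2}}F^2.
\]
\end{proposition}

The point is that $C$ does not depend on $N$. We draw the consequence first and prove the proposition afterwards.

\begin{corollary}\label{c:isolated}
The origin is isolated in $Z$, and the vanishing order
\[
k:=\sup\{m\in\R:|\Psi|=O(r^m)\text{ as }r\to0\}
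\]
satisfies $0<k<\infty$.
\end{corollary}

\begin{proof}
Choose $\rho<R/2$ so small that the distance from $\zeta(B_\rho)$ to $\zeta(B_R\setminus B_{R/2})$ is at least $2\diam\zeta(B_\rho)$. If $y_1,\dots,y_N\in Z\cap B_\rho$ and $F/d$ is bounded, Proposition \ref{p:carleman} gives
\[
\int_{B_\rho}|\Psi|^{2s}\le C\,4^{-N}\int_{B_R}|\Psi|^{2s}.
\]
The left side is positive because $|\Psi|\ge w$. Hence $N$ is bounded.

If the $y_l$ are distinct, \eqref{e:mori} shows that $\prod_l|\zeta-\zeta(y_l)|$ is at least a positive multiple of $d^2$, so $F/d$ is bounded. Therefore $Z\cap B_\rho$ is finite. If $k=\infty$, then by \eqref{e:mori} the choice $y_1=\dots=y_N=0$ makes $F/d$ bounded for every $N$. Therefore $k<\infty$. Finally $k\ge\beta$ by \eqref{e:size}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:carleman}]
The map
\[
\Xi=\Psi^{\otimes s}\prod_l(\zeta-\zeta(y_l))^{-1}
\]
is balanced and $|\Xi|=F$. Since $\db_\mu\zeta=0$, \eqref{e:CR} gives $|\db_\mu\Xi|\le CsVF$. So \eqref{e:qr} holds with $W=CsVF$. Let $0\le\phi\in\Lip_c(B_R\setminus Z)$. Using $|DF|\le|D\Xi|$ and \eqref{e:cacc}, and then \eqref{e:hardy} for the function $\phi F$, we find
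\begin{align*}
\int|D(\phi F)|^2&\le Cs^2\int V^2(\phi F)^2+C\int F^2|D\phi|^2\\
&\le Cs^2R^{2\beta}\int|D(\phi F)|^2+C\int F^2|D\phi|^2.
\end{align*}
Choose $R$ with $Cs^2R^{2\beta}\le\frac12$. By absorption and Poincar\'e's inequality,
\begin{equation}\label{e:carleman}
\int\phi^2F^2\le C\int F^2|D\phi|^2.
\end{equation}
Now let $\phi\in\Lip_c(B_R)$ be a cutoff equal to $1$ on $B_{R/2}$. Apply \eqref{e:carleman} to $\phi\chi_j$, where $\chi_j=\min\{1,(jd-1)^+\}$. Since $F/d$ is bounded, $\int F^2|D\chi_j|^2$ is at most a fixed multiple of the area of $\{0<d<2/j\}$, which tends to zero. Letting $j\to\infty$ finishes the proof.
\end{proof}

\section{Decay of $\Psi$ and proof of the main result}\label{s:decay}

From now on $R$ is so small that $Z=\{0\}$. We say that a function $W$ is \emph{Morrey} if, for some $\gamma,\rho>0$,
\[
\sup_{x\in B_\rho}\int_{B_\rho}|z-x|^{-\gamma}\,W^2<\infty.
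\]
The function $r^{\beta-1}$ is Morrey, and sums of Morrey functions are Morrey. If $W$ is Morrey, so is $r^{-\delta}W$ for small $\delta>0$, because $|z-x|^{-\gamma/2}|z|^{-\gamma/2}\le|z-x|^{-\gamma}+|z|^{-\gamma}$.

We will use Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} in the following form. A locally Lipschitz function with Morrey gradient, defined on the punctured disk or on a bi-Lipschitz image of a sector, is H\"older continuous up to the boundary near $0$.

\begin{theorem}\label{t:decay}
The order $k$ is a positive integer, $|Dg|$ and $|D(z^{-k}\Psi)|$ are Morrey, and $r^{-k}|\Psi|$ has a positive limit at the origin. Moreover there are $\alpha>0$ and a nonzero homogeneous harmonic polynomial $H$ of degree $k+1$ such that
\begin{equation}\label{e:Dw}
D(\epsilon w)=\lambda\,\big(DH+O(r^{k+\alpha})\big)\qquad\text{in }\Omega\text{ near }0,
\end{equation}
where $\lambda$ is a real function with $C^{-1}\le\lambda\le C$.
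\end{theorem}

\subsection{Proof of the structure theorem}
We postpone the proof of Theorem \ref{t:decay} and first show how it gives the main result.

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $I_0=k+1$. Measuring $\theta$ from a suitable direction and absorbing a constant into $\lambda$, we may assume that $H=r^{I_0}\sin(I_0\theta)$. Let $\Ecal_m$ be the class of functions of the form $r^m$ times an $\alpha$-H\"older function vanishing at $0$. It is stable under multiplication by $\alpha$-H\"older functions and by smooth functions of $\theta$.

\emph{Step 1: the singular curves.} The function $\epsilon w$, extended by zero, is Lipschitz, and its zero set is $\Gamma\cup\{0\}$. By \eqref{e:Dw},
\[
\partial_r(\epsilon w)=\lambda I_0r^k\big(\sin(I_0\theta)+O(r^\alpha)\big),\qquad
\tfrac1r\partial_\theta(\epsilon w)=\lambda I_0r^k\big(\cos(I_0\theta)+O(r^\alpha)\big).
\]
Integrating the first relation along rays, we see that $\epsilon w$ has the sign of $\sin(I_0\theta)$ wherever $|\sin(I_0\theta)|\ge Cr^\alpha$. By the second, it is strictly monotone in $\theta$ wherever $|\sin(I_0\theta)|\le\frac12$. So near $0$ the set $\Gamma$ consists of exactly $2I_0$ arcs
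\[
\theta=\tfrac{j\pi}{I_0}+\vartheta_j(r),\qquad|\vartheta_j|+r|\vartheta_j'|\le Cr^\alpha.
\]
The region $S_j$ between the arcs $j$ and $j+1$ is a bi-Lipschitz image of a sector, and $\epsilon=(-1)^j$ on it.

\emph{Step 2: the sheets.} By Morrey's theorem, $g$ is H\"older on the disk and $z^{-k}\Psi$ is H\"older on $\overline S_j$. Hence each $g_i$ is H\"older on $\overline S_j$. Let $\xi_{j,i}$ be the limit of $z^{-k}\psi_i$ at $0$ within $S_j$. Then $\sum_i\xi_{j,i}=0$ by Proposition \ref{p:system}. Since $|D(f_i-f_0)|\le C|\Psi|\le Cr^k$, we have $f_i-f_0=O(r^{k+1})$ and $f_i-f_0\in\Ecal_k$. Now \eqref{e:slopes} and its average over $i$ give, on $\overline S_j$,
\begin{equation}\label{e:f0}
\partial f_0-P(z,f_0,g)\in\Ecal_k,\qquad\partial(f_i-f_0)-\xi_{j,i}z^k\in\Ecal_k.
\end{equation}
Thus $f_i-f_0=\frac2{I_0}\Re(\xi_{j,i}z^{I_0})+O(r^{I_0+\alpha})$. The left side vanishes on $\Gamma$, so the polynomial vanishes on the ray $\theta=j\pi/I_0$. It therefore equals $c_{j,i}H$ for a real $c_{j,i}$, and
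\begin{equation}\label{e:sheets}
D(f_i-f_0-c_{j,i}H)\in\Ecal_k\qquad\text{on }\overline S_j.
\end{equation}
We have $\sum_ic_{j,i}=0$ and $\frac{I_0^2}4\sum_ic_{j,i}^2=\sum_i|\xi_{j,i}|^2=\lim r^{-2k}|\Psi|^2$. This proves (i).

\emph{Step 3: the diffeomorphism.} Differentiate the identity $w=0$ along the $j$-th arc. Using \eqref{e:sheets} and $c_{j,Q}\ne c_{j,1}$, we get
\[
r\vartheta_j'=-\frac{\sin(I_0\vartheta_j)+E_1}{\cos(I_0\vartheta_j)+E_2}\qquad\text{with }E_1,E_2\in\Ecal_0.
\]
By Step 1, $\vartheta_j\in\Ecal_0$, and hence $r\vartheta_j'\in\Ecal_0$. Choose smooth functions $\chi_j(\theta)$, with small disjoint supports, equal to $1$ near $j\pi/I_0$. Set
\[
h(z)=z\exp\Big(\ii\sum_j\chi_j(\theta)\vartheta_j(r)\Big).
\]
Then $Dh-\Id\in\Ecal_0$ and $h^k-z^k\in\Ecal_k$. So for small $r_0$ the map $h$ is a $C^{1,\alpha}$ diffeomorphism of $B_{r_0}$ taking $U_j$ to $S_j\cap B_{r_0}$, and \eqref{e:sheets} yields
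\[
D\big((f_i-f_0)\circ h-c_{j,i}H\big)\in\Ecal_k\qquad\text{on }\overline U_j.
\]

The function $f_0\circ h$ is $C^{1,\alpha}$ on each $\overline U_j$, and it remains to remove its creases. Take Cartesian coordinates $(x,y)$ in which the $j$-th ray is the positive $x$-axis, and let $b_j(x)$ be the jump of $\partial_y(f_0\circ h)$ across it. Since $P(z,f_0,g)$ is continuous, \eqref{e:f0} shows that $b_j\in\Ecal_k$. The function
\[
\varphi_j=\chi_j(\theta)\int_x^{x+\max\{y,0\}}b_j(\tau)\,d\tau
\]
vanishes on all the rays, its normal derivative has the same jump $b_j$, and $D\varphi_j\in\Ecal_k$ on each closed sector. Therefore $\varphi=f_0\circ h-\sum_j\varphi_j$ is $C^{1,\alpha}$ on the disk, with $\varphi(0)=0$ and $D\varphi(0)=0$. The functions
\[
e_{j,i}=f_i\circ h-\varphi-c_{j,i}H
\]
satisfy (ii), and $\mathbf\Phi$ maps the graph of $c_{j,i}H+e_{j,i}$ onto that of $f_i$.

\emph{Step 4: coincident sheets.} Let $v=f_l-f_i$ with $l>i$. By \eqref{e:linear} and Harnack's inequality, either $v\equiv0$ or $v>0$ in $S_j$. In the first case $c_{j,l}=c_{j,i}$. In the second, let $z_0$ be the unit vector bisecting $U_j$. As $\rho\to0$, the functions $v(\rho\,\cdot)/v(\rho z_0)$ subconverge locally uniformly to positive harmonic functions on the open sector of angle $\pi/I_0$. The map $z^{I_0}$ takes this sector to a half-plane, and the classical Harnack inequality there gives
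\[
\liminf_{\rho\to0}\frac{v(\rho z_0/2)}{v(\rho z_0)}\ge2^{-I_0}.
\]
This rules out $v=O(r^{I_0+\alpha})$, so $c_{j,l}\ne c_{j,i}$. This proves (iii).
\end{proof}

\subsection{The Morrey estimate}
Theorem \ref{t:decay} rests on the next lemma, which we apply twice.

\begin{lemma}\label{l:morrey}
Let $\Xi$ be admissible, with $|\Xi|=O(r^{-\delta})$ for every $\delta>0$. If \eqref{e:qr} holds with $W$ Morrey, then $|D\Xi|$ is Morrey.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Lemma \ref{l:morrey}, applied to the pair $(g,\Psi)$, shows that $V$ is Morrey. Next let $\Xi=z^{-k}\Psi$, which for the moment may be multivalued. By the definition of $k$, $|\Xi|=O(r^{-\delta})$ for every $\delta>0$. By \eqref{e:size} and \eqref{e:CR},
\[
|\db_\mu\Xi|\le C(V+r^{\beta-1})|\Xi|,
\]
and the right side is Morrey. So Lemma \ref{l:morrey} shows that $|D\Xi|$ is Morrey. In particular $|\Xi|$ is H\"older continuous at $0$. Its limit is positive, since otherwise $k$ would not be maximal.

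The set $\Gamma$ accumulates at $0$. If it did not, the Lipschitz function $w$ would be a positive solution of \eqref{e:linear} in a punctured disk. It would then be a weak solution in the whole disk, and $w(0)=0$ would contradict Harnack's inequality. Now $|\Xi\cdot\Xi|$ is also H\"older continuous, and it equals $|\Xi|^2$ on $\Gamma$. Hence $|\Xi\cdot\Xi|\ge c>0$ near $0$.

Consider the vector $\Upsilon=\Psi/\sqrt{\Psi\cdot\Psi}=\Xi/\sqrt{\Xi\cdot\Xi}$, which is defined up to sign and satisfies $|D\Upsilon|\le C|D\Xi|$. Its one-sided limits on $\Gamma$ belong to the symmetric set
\[
K=\{a\in\R^Q\times\{0\}:|a|=1,\ a_1,\dots,a_Q\text{ is monotone},\ a_1a_Q\le0\}.
\]
Indeed, the sheets are ordered and agree on $\Gamma$, so $\nu_1,\dots,\nu_Q$ are ordered along the circle $\tau^\perp$, and $\nu$ lies between $\nu_1$ and $\nu_Q$. Thus $\dist(\Upsilon,K)$ is single-valued, vanishes on $\Gamma$, and has Morrey gradient. It is therefore $O(r^\alpha)$.

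By \eqref{e:size}, $w=O(r^{k+1})$, so \eqref{e:slopes} gives $\partial w=\psi_Q-\psi_1+O(r^{k+\beta})$. For $a\in K$ we have $Q^{-1/2}\le|a_Q-a_1|\le2$. Consequently, at each point of $\Omega$ near $0$, exactly one square root $\sigma$ of $\Psi\cdot\Psi$ satisfies
\begin{equation}\label{e:root}
\partial(\epsilon w)=\lambda\,\sigma\,(1+O(r^\alpha))\qquad\text{with }Q^{-1/2}\le\lambda\le2.
\end{equation}
This root is continuous in $\Omega$, and its two limits at a point of $\Gamma$ agree up to sign. Because $\epsilon$ changes sign across $\Gamma$, the two limits of $D(\epsilon w)$ are positive multiples of each other. By \eqref{e:root}, $\sigma$ is therefore continuous across $\Gamma$.

Let $k'\in\mathbb Z$ be the winding number of $\sigma$ around $0$. Locally $z^{-k}\sigma$ is a square root of $\Xi\cdot\Xi$. So its modulus is bounded below and its gradient is at most $C|D\Xi|$. Hence
\[
2\pi|k'-k|\le C\int_{\partial B_\rho}|D\Xi|\qquad\text{for a.e.\ small }\rho.
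\]
Since $|D\Xi|\in L^2$, the right side tends to zero along a sequence of radii. So $k=k'$ is an integer. Now $z^{-k}\sigma$ is single-valued, and Morrey's theorem gives $\sigma=c_0z^k(1+O(r^\alpha))$ with $c_0\ne0$. Then \eqref{e:root} is \eqref{e:Dw} with $H=\frac2{k+1}\Re(c_0z^{k+1})$.
\end{proof}

Only the lemma is left.

\begin{proof}[Proof of Lemma \ref{l:morrey}]
Write $\Xi=z^{-m}\Xi_0$. Constants may now depend on $m$.

\emph{Step 1: an isoperimetric inequality.} Let $S\subset B_R\setminus\{0\}$ be a circle that meets $\Gamma$ in a set of zero length. We claim that
\begin{equation}\label{e:iso}
\Big|\int_S\omega\Big|\le CL^2,\qquad\text{where }L=\int_S|D\Xi|.
\end{equation}
By additivity we may assume that $\Xi_0$ is balanced. Cut $S$ at a point $x_0$, and choose a branch $\Xi=a+\ii b$ along the cut circle, with $a,b$ real. After one turn the branch is multiplied by $e^{\ii\vartheta}$, where $\vartheta$ is $0$ or $-2\pi m$. Note that
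\[
\omega=d(a\cdot b)-2\,b\cdot da.
\]

Suppose that $S$ misses $\Gamma$. If $e^{\ii\vartheta}=1$, then $\int_S\omega=-2\int_S(b-b(x_0))\cdot da$, which gives \eqref{e:iso}. Otherwise $|e^{\ii\vartheta}-1||\Xi(x_0)|\le L$. Then $|\Xi|\le CL$ on $S$, which also gives \eqref{e:iso}.

Suppose that $S$ meets $\Gamma$, and take $x_0\in\Gamma$. The functions
\[
|b|^2=\tfrac12\big(|\Xi|^2-\Re(\Xi\cdot\Xi)\big)\qquad\text{and}\qquad a\cdot b=\tfrac12\Im(\Xi\cdot\Xi)
\]
do not jump across $\Gamma$, so $|b|$ and $a\cdot b$ are Lipschitz along the cut circle. Multiplying $\Xi$ by a constant of modulus one, we arrange that $b=0$ at the initial point. Then $|b|\le L$ throughout, so $|\int_Sb\cdot da|\le L^2$. At the final point, $|b|=|\sin\vartheta||\Xi(x_0)|$ and $|a\cdot b|\le|\sin\vartheta||\Xi(x_0)|^2$. The last quantity is zero if $\sin\vartheta=0$, and is at most $L^2/|\sin\vartheta|$ otherwise. This proves \eqref{e:iso}.

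\emph{Step 2: a weighted estimate.} Let $0\le\phi\in\Lip_c(B_R\setminus\{0\})$ depend only on $|z-x|$. Apply \eqref{e:iso} and the Cauchy--Schwarz inequality on almost every circle centered at $x$. Then \eqref{e:stokes} becomes
\begin{equation}\label{e:weighted}
\int\phi\,|D\Xi|^2\le16\int\phi\,W^2+C_0\int|z-x|\,|D\phi|\,|D\Xi|^2.
\end{equation}
Decrease $R$ and $\gamma$ so that $C_0\gamma\le\frac12$ and the Morrey bound for $W$ holds on $B_R$ with exponent $\gamma$. Put $\rho=R/2$ if $x=0$, and $\rho=|x|/2$ if $0<|x|<R/8$. Let $\chi$ be a standard radial cutoff for $B_{\rho/2}(x)\subset B_\rho(x)$, and take
\[
\phi=\chi\,\min\{\varepsilon^{-2\gamma}|z-x|^\gamma,\ |z-x|^{-\gamma}\}.
\]
When $x=0$, the support of $\phi$ contains the origin, but $\phi$ is still allowed. Indeed, \eqref{e:cacc} and the growth hypothesis give $\int_{B_{2\tau}\setminus B_\tau}|D\Xi|^2=O(\tau^{-\delta})$ for every $\delta>0$. So $\int\phi|D\Xi|^2$ is finite, and cutting $\phi$ off at radius $\tau$ produces an error $O(\tau^{\gamma-\delta})$ in \eqref{e:weighted}.

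We have $|z-x||D\phi|\le\gamma\phi+C\rho^{-\gamma}\mathbf 1_{B_\rho(x)\setminus B_{\rho/2}(x)}$. Absorbing the first term and letting $\varepsilon\to0$, we obtain
\[
\int_{B_{\rho/2}(x)}|z-x|^{-\gamma}|D\Xi|^2\le C+C\rho^{-\gamma}\int_{B_\rho(x)\setminus B_{\rho/2}(x)}|D\Xi|^2.
\]
For $x=0$ this says that $\int_{B_{R/4}}r^{-\gamma}|D\Xi|^2$ is finite. This integral in turn bounds the right side uniformly for $0<|x|<R/8$. It also bounds the integral of $|z-x|^{-\gamma}|D\Xi|^2$ over $B_{R/8}\setminus B_{|x|/4}(x)$, where $r\le5|z-x|$. Hence $|D\Xi|$ is Morrey.
\end{proof}

\end{document}
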